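\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bM}{\overline{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rmax}{\widetilde{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The weights of Teichm\"uller modular forms]{Effective divisors on flag bundles and\\
the weights of Teichm\"uller modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cone of weights of vector-valued Teichm\"uller modular forms
asymptotically in the genus. The weight $(k_1\geq\cdots\geq k_g)$ of a non-zero
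Siegel modular form satisfies $k_g\geq 0$. We show that on the moduli space of
curves the only condition that remains for $g\to\infty$ is $k_1+\cdots+k_g\geq 0$.
This gives the asymptotic shape of the effective cones of the Grassmann and flag
bundles of the Hodge bundle over $\mathcal M_g$. The existence statement holds for
every family of curves of maximal variation. In an appendix we prove the version of
the holomorphic Morse inequalities that we need.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge bundle $\EE$ is defined both on the moduli space $\mathcal A_g$ of
principally polarized abelian varieties and on the moduli space $\bM_g$ of stable
curves. A highest weight $\rho=(k_1\geq\cdots\geq k_g)$ of ${\rm GL}(g)$ gives a
vector bundle $\EE_\rho$, whose sections are the Siegel, respectively Teichm\"uller,
modular forms of weight $\rho$. A first question about these forms is for which
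weights they exist. We call $\rho\in\QQ^g$ \emph{effective} if
$H^0(\bM_g,\EE_{m\rho})\neq 0$ for some $m>0$ with $m\rho$ integral. The effective
weights form a convex cone, and this cone is the subject of the paper.

For Siegel modular forms the corresponding cone is known. There are no forms with
$k_g<0$ (see \cite{Freitag}), while every weight with $k_g>0$ has a multiple that
carries a form. For curves of genus $2$ and $3$ all modular forms can be obtained by
invariant theory from one basic form \cite{CFG1,CFG2}. Van der Geer and Kouvidakis
\cite{vdGK} constructed these basic forms, and further ones in genus $3$ and $4$ and
on the hyperelliptic locus, from effective divisors on $\PP(\EE)$ and
$\PP(\EE^\vee)$.

In higher genus their correspondence shows that something new happens. For example,
the divisor of differentials with a multiple zero, whose class was found by Korotkin
and Zograf \cite{KZ}, gives a form of weight
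$$
(24,\ldots,24,\,30-6g),
$$
and the last entry is negative for $g\geq 6$. Divisors on $\PP(\EE^\vee)$ move only
this one entry. To reach arbitrary weights one needs divisors on the flag bundles of
$\EE$.

Our main result says that for large $g$ the cone of effective weights is nearly a
half-space. We put $|\rho|=k_1+\cdots+k_g$.

\begin{theorem}\label{main}
Let $g\geq 3$.
\begin{enumerate}
\item[(i)] If $\rho$ is effective, then $|\rho|\geq 0$ and $k_3\geq 0$.
\item[(ii)] If
\begin{equation}\label{cond}
|\rho|>53\sqrt{g\log g}\;(k_1-k_g),
\end{equation}
then there is a non-zero Teichm\"uller cusp form of weight $m\rho$ for some $m>0$.
\end{enumerate}
\end{theorem}

Thus, if we scale so that $k_1-k_g=1$, a weight is not effective when the average of
its entries is negative, and it is effective when this average exceeds
$53\sqrt{\log g/g}$. The individual entries play no further role. For large $g$ there
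are, for instance, cusp forms for which $99$ percent of the $k_i$ are negative.
In terms of divisors, let $S$ be the tautological subbundle on the bundle of
$r$-dimensional subspaces of $\EE$, and let $\lambda=c_1(\EE)$. Over $\mathcal A_g$
the class $t\lambda-c_1(S)$ becomes effective at $t=1$. Over $\bM_g$ this happens at
$t=r/g+O(\sqrt{\log g/g})$, see Corollary \ref{grass}.

The existence statement does not use that the curve is general. It also holds on the
hyperelliptic locus and on any other subvariety.

\begin{theorem}\label{families}
Let $Y$ be a smooth projective variety of positive dimension with a family of stable
curves of genus $g\geq 3$. Assume that the general fibre is smooth and that the
moduli map is generically finite onto its image. If $\rho$ satisfies \eqref{cond},
then the line bundle $L_\rho$ on the flag bundle of $\EE$ of type $\rho$ over $Y$ is
big. In particular, $H^0(Y,\EE_{m\rho})\neq 0$ for some $m>0$.
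\end{theorem}

We also show that the condition $k_3\geq 0$ is sharp in every genus, and that forms
with $k_g<0$ exist precisely for $g\geq 4$ (Section \ref{poly}).

We find our divisors with Demailly's holomorphic Morse inequalities \cite{De1}. For
the Hodge metric the curvature of $L_\rho$ at a flag is a Hermitian matrix that
depends linearly on a Hermitian operator with eigenvalues $k_1,\ldots,k_g$. For a
random flag this matrix should be close to its average, which depends only on
$|\rho|$. Two facts make this work at \emph{every} smooth curve, so that no volume
estimates on moduli space are needed. The first is that the mean curvature of $\EE$
with respect to the $L^2$-Bergman metric of Habermann and Jost \cite{HJ} is the
identity. The second is that this metric is dominated by a closed form of class
about $6\lambda$.

The idea of estimating Morse integrals by a random choice of a point in the fibre is
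due to Demailly \cite{De3}, who used it for jet differentials. For scalar-valued
forms the question of existence only becomes interesting when vanishing along the
boundary is prescribed. There the order of magnitude of the minimal slope was
recently found by Bakker and Grushevsky \cite{BG}; we do not use their result. Our
forms are not explicit and we have no bound for $m$. We also do not know the true
size of the error term in \eqref{cond}, see Remark \ref{gap}.

We work over $\CC$ and assume $g\geq 3$. We list a weight by its entries, so the form
$\chi_{4,0,8}$ of \cite{vdGK} has weight $(12,8,8)$ here. For $c\in\QQ$ we write
$\rho+c=(k_1+c,\ldots,k_g+c)$. A cusp form is a form that vanishes on all boundary
divisors.

\section{The flag bundle of the Hodge bundle}\label{flag}

We write $\QQ$-line bundles additively and describe a metric by its local potentials
$\phi$, with $\|s\|^2=|s|^2e^{-\phi}$. Its Chern form is
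$c_1(\phi)=\frac{i}{2\pi}\partial\bar\partial\phi$. By its \emph{curvature} we mean
the Hermitian form with matrix $(\partial^2\phi/\partial t_i\partial\bar t_j)$. For
matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt
norm.

Let $C$ be a smooth curve of genus $g$ with local coordinate $z=x+iy$. Let
$\alpha_a=f_a\,dz$ ($a=1,\ldots,g$) be an orthonormal basis of $H^0(C,\omega_C)$ for
the Hodge metric $\|f\,dz\|^2=\int|f|^2dx\,dy$. A tangent vector
$\xi\in H^1(C,T_C)$, represented by a Beltrami differential $\mu$, pairs with
quadratic differentials by $\langle\xi,q\,dz^2\rangle=\int\mu q\,dx\,dy$. It defines
a symmetric matrix
$$
B_\xi=\bigl(\langle\xi,\alpha_a\alpha_b\rangle\bigr)_{a,b}.
$$
By Rauch's formula, $\pm 2iB_\xi$ is the derivative of the period matrix in this
basis. Hence the curvature of $\EE$ in the direction $\xi$ is the endomorphism
$B_\xi^*B_\xi$.

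For a weight $\rho$ let $u:F_\rho\to\bM_g$ be the bundle of flags in $\EE$ whose
graded pieces have as ranks the multiplicities of the distinct $k_i$. With $Q_i$ the
tautological quotient of $u^*\EE$ of rank $i$ we put
$$
L_\rho=\sum_{k_i>k_{i+1}}(k_i-k_{i+1})\det Q_i+k_g\,\lambda .
$$
This is relatively ample, and $u_*(mL_\rho)=\EE_{m\rho}$ by the Borel--Weil theorem.
So $\rho$ is effective if and only if $L_\rho$ is $\QQ$-effective.

The Hodge metric splits a flag orthogonally. In this way the fibre of $F_\rho$ over
$C$ is identified with the set of Hermitian matrices $K$ with eigenvalues
$k_1,\ldots,k_g$. The Chern connection of $\EE$ splits the tangent space of $F_\rho$
into a vertical and a horizontal part. For the metric on $L_\rho$ induced by the Hodge
metric the curvature is block diagonal (see \cite{De2}). The vertical block is
positive definite and invariant under the unitary group, and the horizontal block at
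$K$ is
\begin{equation}\label{curv}
\xi\longmapsto\tr(B_\xi KB_\xi^*).
\end{equation}

We will use three more standard facts. The bundle $\EE$ is nef on $\bM_g$ (see
\cite{Kollar}). The Hodge metric differs from a smooth metric on $\EE$ by at most a
logarithmic factor near the boundary. Finally, $\lambda$ is the pull back of an ample
$\QQ$-line bundle on the normalization $M_g^*$ of the Satake compactification, in
which the complement of the coarse moduli space $M_g$ has codimension at least~$2$.

\section{The Bergman norm and two necessary conditions}\label{bergman}

Put $\beta=\sum_a|f_a|^2$. We give $H^0(C,\omega_C^{\otimes 2})$ the norm
$$
\|q\,dz^2\|^2=\int_C\frac{|q|^2}{\beta}\,dx\,dy
$$
and write $|\xi|$ for the dual norm on $H^1(C,T_C)$. By the Cauchy--Schwarz
inequality, every Beltrami differential $\mu$ that represents $\xi$ satisfies
\begin{equation}\label{CS}
|\xi|^2\leq\int_C|\mu|^2\beta\,dx\,dy .
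\end{equation}

\begin{lemma}\label{HE}
{\rm (i)} We have $\|B_\xi\|_2\leq|\xi|$.

{\rm (ii)} Suppose that $\xi_1,\ldots,\xi_n$ satisfy
$|\sum v_i\xi_i|^2\leq\sum|v_i|^2$ for all $v\in\CC^n$. Then
$\sum_iB_{\xi_i}^*B_{\xi_i}\leq 1$, with equality if the $\xi_i$ form an orthonormal
basis.
\end{lemma}

\begin{proof}
For a matrix $(c_{ab})$ we have
$|\sum_{a,b}c_{ab}f_af_b|^2\leq\beta\sum_a|\sum_bc_{ab}f_b|^2$. Therefore
$\|\sum c_{ab}\alpha_a\alpha_b\|^2\leq\sum|c_{ab}|^2$, and (i) follows by duality.
For (ii) let $c\in\CC^g$ and $\alpha=\sum c_a\alpha_a=f\,dz$. Then
$$
\sum_i|B_{\xi_i}c|^2=\sum_b\sum_i|\langle\xi_i,\alpha\alpha_b\rangle|^2
\leq\sum_b\|\alpha\alpha_b\|^2=\int_C|f|^2dx\,dy=|c|^2,
$$
with equality for an orthonormal basis.
\end{proof}

The necessary conditions now come from a maximum principle, of the kind that is used
for Siegel cusp forms in \cite{PY}.

\begin{proof}[Proof of Theorem \ref{main} (i)]
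Let $s$ be a non-zero section of $L_\rho$, where we may assume $\rho$ integral.
Since $\lambda$ is big, there is a non-zero scalar-valued cusp form $\chi$, say of
weight $e$, that vanishes on the hyperelliptic locus. The Hodge norm of $s$ grows at
most like a power of a logarithm. So for every $m\geq1$ the Hodge norm of $s^m\chi$
tends to $0$ at the boundary, and it has a positive maximum at a point of $F_\rho$
over a smooth non-hyperelliptic curve $C$. At this point the curvature of
$L_{m\rho+e}$ is semipositive. By \eqref{curv} there is a Hermitian matrix $K$ with
eigenvalues $mk_i+e$ such that
$$
\tr(B_\xi KB_\xi^*)\geq 0\quad\text{for all }\xi\in H^1(C,T_C).
$$
Summing over an orthonormal basis and using Lemma \ref{HE} we find
$m|\rho|+ge=\tr K\geq 0$.

Next choose the basis $\alpha_a$ so that $K$ is diagonal with non-increasing entries.
The space $\alpha_1H^0(\omega_C)+\alpha_2H^0(\omega_C)$ has dimension at most
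$2g-1<3g-3$, so it is annihilated by some $\xi\neq 0$. The first two columns of
$B_\xi$ vanish, while $B_\xi\neq 0$ by Max Noether's theorem. Hence
$$
0\leq\tr(B_\xi KB_\xi^*)\leq(mk_3+e)\|B_\xi\|_2^2
$$
and $mk_3+e\geq 0$. Now let $m$ tend to infinity.
\end{proof}

\section{A second metric on the Hodge class}\label{second}

The curvature of $\lambda$ for the Hodge metric is $\|B_\xi\|_2^2$, and this can be
much smaller than $|\xi|^2$. In this section we construct a metric on $\lambda$ that
does not have this defect.

Let $p:\mathcal C\to\mathcal M_g$ be the universal curve and $\omega$ its relative
canonical bundle. As a quotient of $p^*\EE$ the bundle $\omega$ has a semipositive
metric, with potential $\psi=\log\beta$.

On the universal Jacobian the principal polarization is represented by the symmetric
rigidified $\QQ$-line bundle $\theta=-\frac12\langle\mathcal P,\mathcal P\rangle$.
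Here $\mathcal P$ is a Poincar\'e bundle of degree $0$ and $\langle\ ,\ \rangle$ is
the Deligne pairing \cite{Deligne}. The canonical metric on $\theta$ is semipositive
and its curvature is translation invariant on the fibres. We put
$$
T=(2g-2)^{-2}\,j^*\theta,\qquad j(x)=\mathcal O_C((2g-2)x)\otimes\omega_C^{-1}.
$$
Then $T$ has a semipositive metric $\phi$ whose Chern form on a fibre is
$\beta\,dx\,dy$, that is, $\phi_{z\bar z}=\pi\beta$. Expanding the pairing gives
$$
T=\frac{g}{2g-2}\,\omega-\frac{1}{8(g-1)^2}\,p^*\kappa_1 .
$$
Since $\kappa_1=\langle\omega,\omega\rangle=12\lambda$ on $\mathcal M_g$, we get
$$
\langle\omega,T\rangle=\frac{2g-1}{4g-4}\,\kappa_1=b\,\lambda,\qquad
b=\frac{3(2g-1)}{g-1}\leq\frac{15}{2}.
$$
The Deligne pairing of the two metrics is a smooth metric on $b\lambda$ with Chern
form $p_*(c_1(\psi)\wedge c_1(\phi))$. We call the resulting metric on $\lambda$ the
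\emph{second metric}.

\begin{proposition}\label{dominate}
The curvature $\mathcal G$ of $b\lambda$ for the second metric satisfies
$\mathcal G(\xi)\geq|\xi|^2$. The potentials of the second metric, taken in local
frames of $\lambda$ on $\bM_g$, are locally bounded from above.
\end{proposition}

\begin{proof}
We work over a disc with coordinate $t$, with $\partial_t$ corresponding to $\xi$.
Put $G=\phi_{z\bar z}$ and $a=-\phi_{t\bar z}/G$. The lift
$v=\partial_t+a\,\partial_z$ is orthogonal to the fibres for the curvature of $\phi$,
and $a_{\bar z}$ represents $\pm\xi$. Let $c\geq0$ and $c'$ be the values on $v$ of
the curvatures of $\phi$ and $\psi$. Integration along the fibre gives
$$
\mathcal G(\xi)=\frac1\pi\int_C(G\,c'+c\,\psi_{z\bar z})\,dx\,dy .
$$
We claim that
\begin{equation}\label{schum}
G\,c'=c_{z\bar z}+G\,|a_{\bar z}|^2;
\end{equation}
for the hyperbolic metric this is a formula of Schumacher \cite{Schumacher}. Both
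sides are densities on the fibre that do not depend on the choice of $z$. After a
holomorphic change of the coordinate $z$ we may assume that $a=a_z=0$ at a given
point. There $G_t=-(aG)_z=0$. As $\psi=\log G-\log\pi$, we find
$G\,c'=G_{t\bar t}=(\phi_{t\bar t})_{z\bar z}$. Now \eqref{schum} follows from
$\phi_{t\bar t}=c+G|a|^2$.

The integral of $c_{z\bar z}$ over $C$ vanishes and $c\,\psi_{z\bar z}\geq0$. Thus
$\mathcal G(\xi)\geq\int|a_{\bar z}|^2\beta\,dx\,dy\geq|\xi|^2$ by \eqref{CS}.

In a local frame of a multiple of $\lambda$ on $M_g^*$ the potential is
plurisubharmonic outside an analytic set of codimension at least $2$ in a normal
space. By the theorem of Grauert and Remmert \cite{GR} it extends as a
plurisubharmonic function, so it is locally bounded from above. We pull this back to
$\bM_g$.
\end{proof}

\section{Random flags}\label{random}

In this section we estimate the Morse integral over one fibre of the flag bundle.
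Let $1\leq n<3g$ and let $B_1,\ldots,B_n$ be symmetric complex $g\times g$ matrices.
With $B_v=\sum v_iB_i$ we assume that
\begin{equation}\label{hyp}
\|B_v\|_2\leq|v|\quad(v\in\CC^n),\qquad\sum_iB_i^*B_i\leq1 .
\end{equation}
By symmetry we also have $\sum_iB_iB_i^*\leq 1$. For a Hermitian $g\times g$ matrix
$K$ we define a Hermitian $n\times n$ matrix by
$$
\mathcal Q(K)_{ij}=\tr(B_iKB_j^*).
$$
The map $\mathcal Q$ and its adjoint $\mathcal Q^*$ for the trace form preserve
semipositivity, and \eqref{hyp} says that $\mathcal Q(1)\leq1$ and
$\mathcal Q^*(1)\leq1$. In particular $\|\mathcal Q(K)\|\leq\|K\|$.

We put
$$
w=\tfrac17\sqrt{g/\log g}
$$
and fix a Hermitian matrix of trace $0$ whose eigenvalues lie in an interval of
length $w$. Let $K$ be its conjugate by a Haar distributed unitary matrix, and let
$X=\mathcal Q(K)$. Note that $\|X\|\leq w$. Since $K$ differs from a scalar by a
matrix of norm at most $w/2$, the map $Z\mapsto[K,Z]$ has norm at most $w$, both for
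$\|\cdot\|$ and for $\|\cdot\|_2$. We write $\mathbf E$ for the expectation.

\begin{proposition}\label{fibre}
Let $I$ be the indicator function of the event that $1+X$ has at most one negative
eigenvalue. Then $\mathbf E[\,I\det(1+X)\,]>0$.
\end{proposition}

It is not enough to know that $X$ is small with high probability, because the
determinant may be exponentially large on the exceptional set. We therefore put the
determinant into the measure. Choose a smooth real function $f\geq-1$ on $\mathbb R$
with $0\leq f'\leq2$ and $f(x)=\log(1+x)$ for $x\geq-1/2$. Then $e^{f(x)}\geq1+x$ for
all $x$. We put
$$
W=\exp\tr f(X),\qquad\mathbf E_W[\,\cdot\,]=\mathbf E[W\,\cdot\,]/\mathbf E[W].
$$
The next lemma is proved by integration by parts, as in the work on matrix
concentration of Mackey, Jordan, Chen, Farrell and Tropp \cite{MJCFT} and of Huang
and Tropp \cite{HT}. What we have to add is the control of the factor $W$.

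\begin{lemma}\label{moments}
Let $q\geq1$ be an integer with $qw^2<g$. Then
$\mathbf E_W[\tr X^{2q}]\leq n\,(qw^2/g)^q$.
\end{lemma}

\begin{proof}
Let $H_\nu$ be an orthonormal basis of the Hermitian $g\times g$ matrices, and let
$D_\nu$ be the derivation with $D_\nu K=i[H_\nu,K]$. By invariance of the measure,
$\mathbf E[D_\nu\Psi]=0$ for every smooth function $\Psi$ of $K$. As $\tr K=0$ we
have $\sum_\nu[H_\nu,[H_\nu,K]]=2gK$, so that $\sum_\nu D_\nu^2X=-2gX$. Write
$X_\nu=D_\nu X$. Taking $\Psi=W\tr(X_\nu X^{2q-1})$ and summing over $\nu$ we get
\begin{equation}\label{parts}
2g\,\mathbf E_W[\tr X^{2q}]
=\mathbf E_W\Bigl[\sum_\nu\tr\bigl(X_\nu D_\nu(X^{2q-1})\bigr)\Bigr]
+\mathbf E_W\bigl[\tr(NX^{2q-1})\bigr],
\end{equation}
where $N=\sum_\nu(D_\nu\log W)X_\nu$.

We start with the first term on the right. For a unit vector $v$ we have
$$
\begin{aligned}
\sum_\nu|v^tX_\nu|^2
&=\sum_j\sum_\nu\bigl|\tr([H_\nu,K]B_j^*B_v)\bigr|^2
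=\sum_j\bigl\|[K,B_j^*B_v]\bigr\|_2^2\\
&\leq w^2\tr\Bigl(B_v^*\sum_jB_jB_j^*\,B_v\Bigr)\leq w^2 .
\end{aligned}
$$
Hence $\sum_\nu X_\nu^2\leq w^2$. By diagonalizing $X$ and using the inequality of
the arithmetic and geometric means one sees that
$\tr(X_\nu X^kX_\nu X^l)\leq\tr(X_\nu^2X^{2q-2})$ for $k+l=2q-2$. So the first term
is at most $(2q-1)w^2\,\mathbf E_W[\tr X^{2q-2}]$.

For the second term put $R=\mathcal Q^*(f'(X))$. Then $0\leq R\leq2$ and
$$
D_\nu\log W=\tr(f'(X)X_\nu)=\tr(R\,i[H_\nu,K])=\tr(H_\nu\,i[K,R]).
$$
It follows that $N=\mathcal Q([K,[K,R]])$ and $\|N\|\leq w^2\|R-1\|\leq w^2$. So the
second term is at most $w^2\,\mathbf E_W[\tr|X|^{2q-1}]$.

Define $\sigma\geq 0$ by $\mathbf E_W[\tr X^{2q}]=n\sigma^{2q}$. By H\"older's
inequality, \eqref{parts} gives
$$
2g\,\sigma^2\leq w^2(2q-1+\sigma).
$$
Since $qw^2<g$ this forces $\sigma<1$, and then $\sigma^2\leq qw^2/g$.
\end{proof}

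\begin{proof}[Proof of Proposition \ref{fibre}]
Take $q=\lceil\log(3g^{3/2})\rceil$. For $g\geq3$ we have $q\leq\frac72\log g$, hence
$qw^2/g\leq1/14$. By Lemma \ref{moments} the probability $P$ of the event
$\|X\|>1/2$ for the weighted measure satisfies
$$
P\leq\mathbf E_W[\tr(2X)^{2q}]\leq n\,(2/7)^q<3g\,e^{-q}\leq g^{-1/2}.
$$
Outside this event $I\det(1+X)=W$. Where $I\det(1+X)$ is negative, there is exactly
one eigenvalue $x<-1$ of $X$, and it satisfies $|1+x|\leq w\leq3w\,e^{f(x)}$. So
$I\det(1+X)\geq-3wW$ everywhere. This gives
$$
\mathbf E[\,I\det(1+X)\,]\geq\mathbf E[W]\,\bigl(1-(1+3w)P\bigr),
$$
which is positive because $1+3w\leq\sqrt g$ for $g\geq3$.
\end{proof}

\section{The construction of the modular forms}\label{construction}

Let $Y$ be as in Theorem \ref{families}. Then $\lambda$ is big on $Y$. We choose an
effective ample divisor $D$ such that over the affine variety $U=Y-D$ the curves are
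smooth and the Kodaira--Spencer map is injective. We put $\tau=-\log\|s_D\|^2$, with
$s_D$ the canonical section of $\mathcal O(D)$ and a smooth metric for which
$\tau\geq2$. From now on $F_\rho$ is the flag bundle over $Y$, and $V$ is the part of
it over $U$.

The \emph{Morse integral} of a metric $\phi$ on a line bundle on $V$ is the integral
of $c_1(\phi)^{\dim V}$ over the set where the curvature has at most one negative
eigenvalue. Our metrics are singular along $D$. In the appendix, Section \ref{app},
we define a class of semipositive metrics that we call \emph{tame}. By Lemma
\ref{tame} it is closed under sums and positive rational multiples, and it contains
the Hodge metric on $L_\rho$ for $k_g\geq0$ and the second metric on $\lambda$.

\begin{lemma}\label{criterion}
Let $c\geq0$ be rational. Give $L_\rho=L_{\rho-c}+c\lambda$ the Hodge metric on the
first summand and the second metric on the other. If the Morse integral is positive,
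then $L_{\rho+\eta}$ is big on $F_\rho$ for every rational $\eta>0$.
\end{lemma}

\begin{proof}
For large $d$ we have $L_\rho=(L_{\rho-c+d}+c\lambda)-d\lambda$, with the Hodge
metric on $d\lambda$, and this is a difference of two bundles with tame metrics. By
Proposition \ref{morse} there is for each rational $\epsilon>0$ a non-zero algebraic
section $s$ of some $mL_\rho$ over $V$ with $\log\|s\|^2\leq m\epsilon\tau+O(1)$. In
local frames of $L_\rho$ on $F_\rho$ the potential of our metric is bounded from
above by $O(\log\tau)$, by Section \ref{flag} and Proposition \ref{dominate}. Hence
the polar divisor of $s$ is at most $m\epsilon D$, and $L_\rho+\epsilon D$ is
$\QQ$-effective. For small $\epsilon$ the class $\frac\eta2\lambda-\epsilon D$ is
$\QQ$-effective too, and therefore so is $L_{\rho+\eta/2}$.

Since $L_\rho$ is relatively ample and $\lambda$ is big on $Y$, the class
$L_{\rho+d}$ is big for large $d$. As $L_{\rho+\eta}$ is a combination of
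$L_{\rho+\eta/2}$ and $L_{\rho+d}$ with positive coefficients, it is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
Condition \eqref{cond} is open. So it suffices to show that it implies the hypothesis
of Lemma \ref{criterion}, and then to apply this to $\rho-\eta$ for small $\eta$. We
take $c=|\rho|/g>0$.

Fix a point of $U$ and a basis $\xi_1,\ldots,\xi_n$ of its tangent space that is
orthonormal for the form $\mathcal G$ of Proposition \ref{dominate}. By that
proposition and Lemma \ref{HE} the matrices $B_i=B_{\xi_i}$ satisfy \eqref{hyp}. We
represent a flag over our point by a Hermitian matrix $K$ with eigenvalues
$\frac bc(k_i-c)$. It has trace $0$, and its eigenvalues lie in an interval of length
$$
\frac{b\,g\,(k_1-k_g)}{|\rho|}\leq\frac{15}{2\cdot53}\sqrt{g/\log g}<w .
$$
By \eqref{curv} the horizontal block of the curvature of $L_\rho$ has matrix
$$
\frac cb\,\bigl(1+\mathcal Q(K)\bigr).
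$$
The vertical block is positive definite and its volume form is unitarily invariant.
So the integral along the fibre of the integrand in the Morse integral is a positive
multiple of $\mathbf E[\,I\det(1+X)\,]$. By Proposition \ref{fibre} it is positive at
every point of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Choose $Y$ with $Y\to\bM_g$ surjective and generically finite, and choose $\eta>0$
such that $\rho-\eta$ still satisfies \eqref{cond}. By Theorem \ref{families} a
multiple of $L_{\rho-\eta}$ is represented by an effective divisor over $Y$. The push
forward of this divisor shows that $\rho-\eta$ is effective. We multiply a form of
weight $m(\rho-\eta)$, with $m$ sufficiently divisible, by a scalar-valued cusp form
of weight $m\eta$.
\end{proof}

\section{The case of polynomial weights}\label{poly}

We now look at the weights with $k_g\geq0$. For these we can say in every genus which
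ones lie on the boundary of the cone.

\begin{proposition}\label{three}
Let $k_g\geq0$. Then $\rho-\eta$ is effective for some $\eta>0$ if and only if
$k_3>0$.
\end{proposition}

\begin{proof}
The condition is necessary by Theorem \ref{main} (i). Assume that $k_3>0$.

We use the fact, due to Gieseker \cite{Gieseker}, that a non-hyperelliptic curve $C$
has three differentials with
$\sum_{a=1}^3\alpha_aH^0(\omega_C)=H^0(\omega_C^{\otimes2})$. Indeed, let $Z$ be a
general effective divisor of degree $g-2$. Then $|\omega_C(-Z)|$ is a base point free
pencil. By the pencil trick a basis $\alpha_1,\alpha_2$ of it generates a space of
dimension $2g-1$, which must be $H^0(\omega_C^{\otimes2}(-Z))$. Any $\alpha_3$
without zeros on $Z$ generates the rest.

Take a flag for which the eigenvectors of $K$ for $k_1,k_2,k_3$ span
$\langle\alpha_1,\alpha_2,\alpha_3\rangle$. Then \eqref{curv} is positive definite.
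With $Y\to\bM_g$ surjective and generically finite, the Hodge metric on $L_\rho$ is
therefore semipositive on $V$ and positive on a non-empty open set. For $\eta\to0$
the Morse integral of the Hodge metric on $L_{\rho-2\eta}$ tends to
$\int_Vc_1(L_\rho)^{\dim V}>0$. This follows by dominated convergence, since
$c_1(L_{\rho+1})^{\dim V}$ is integrable by Proposition \ref{morse}. Now Lemma
\ref{criterion} with $c=0$ and a push forward show that $\rho-\eta$ is effective for
small $\eta$.
\end{proof}

For $g=3$ Theorem \ref{main} (i) excludes negative entries. For $g\geq4$ we can apply
the proposition to $(1,1,1,0,\ldots,0)$.

\begin{corollary}
Non-zero Teichm\"uller modular forms with $k_g<0$ exist if and only if $g\geq4$.
\end{corollary}

\section{Divisors on Grassmann bundles}

For $1\leq r\leq g-1$ let $S$ be the tautological subbundle on the bundle of
$r$-dimensional subspaces of $\EE$ over $\bM_g$. For $r=1$ and $r=g-1$ these bundles
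are $\PP(\EE^\vee)$ and $\PP(\EE)$ in the notation of \cite{vdGK}. We put
$$
t_r=\inf\{t\in\QQ:\ t\lambda-c_1(S)\text{ is $\QQ$-effective}\}.
$$
The class $t\lambda-c_1(S)$ is $L_\rho$ for the weight with $g-r$ entries $t$ and $r$
entries $t-1$. It has $|\rho|=gt-r$ and $k_1-k_g=1$. Theorem \ref{main} and
Proposition \ref{three} thus give the following.

\begin{corollary}\label{grass}
We have
$$
\frac rg\leq t_r\leq\frac rg+53\sqrt{\frac{\log g}{g}} .
$$
Moreover, $t_{g-1}=t_{g-2}=1$ and $t_r<1$ for $r\leq g-3$.
\end{corollary}

\begin{remark}\label{gap}
Since $t_{g-1}=1$, the factor $53\sqrt{g\log g}$ in \eqref{cond} cannot be replaced
by a number smaller than $1$. We do not know whether it can be replaced by a
constant. For $r=1$ it can, because the divisor of Korotkin and Zograf gives
$t_1\leq4/(g-1)$. We have not optimized the number $53$; as it stands, \eqref{cond}
allows $k_g<0$ only for $g$ larger than about $29000$.
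\end{remark}

\section{Appendix on Morse inequalities}\label{app}

Demailly's theorem \cite{De1} says that a line bundle on a compact complex manifold
is big if it has a smooth metric with positive Morse integral. Here we extend it to
the metrics that occur above. The definition below is modelled on the nef adelic line
bundles of Yuan and Zhang \cite{YZ}.

We keep $Y$, $D$, $U$ and $\tau$ as in Section \ref{construction}. Let $Z$ be a
smooth variety that is projective over $U$, and let $A$ be a $\QQ$-line bundle on
$Z$. A \emph{model} of $A$ consists of a compactification of $Z$ that is projective
over $Y$, a nef extension of $A$ to it, and a continuous metric on this extension. A
smooth semipositive metric $\phi$ on $A$ is \emph{tame} if for every $\epsilon>0$
there is a model whose metric $\phi'$ satisfies
$$
|\phi-\phi'|\leq\epsilon\tau+O(1).
$$
The constant in $O(1)$ may depend on $\epsilon$, so the choice of the metric on the
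extension is irrelevant and we may take it smooth. Sums and positive rational
multiples of tame metrics are tame, and so are their pull backs under morphisms
over~$U$.

\begin{lemma}\label{tame}
The Hodge metric on $L_\rho$ with $k_g\geq0$ is tame. The second metric on $\lambda$
is tame.
\end{lemma}

\begin{proof}
If $k_g\geq0$, then $L_\rho$ is a non-negative combination of determinants of
quotients of $\EE$. So it is nef over $Y$, and its Hodge metric is semipositive and
differs by $O(\log\tau)$ from a smooth one. In particular the metric $\psi$ on
$\omega$ is tame, since it is pulled back from $\PP(\EE)$.

As $U$ is affine, $\theta$ is ample on the Jacobian over $U$, and so it has a model,
with metric $\phi_0$, say. Since $[2]^*\theta=4\theta$, each
$\phi_k=4^{-k}[2^k]^*\phi_0$ also comes from a model of $\theta$. The metrics of any
two models differ by $O(\tau)$. So $|\phi_1-\phi_0|\leq M\tau$ for some $M$, and then
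$|\phi_{k+1}-\phi_k|\leq4^{-k}M\tau$. The limit of the $\phi_k$ is the canonical
metric, which is therefore tame. Hence the metric $\phi$ on $T$ is tame.

It remains to treat the Deligne pairing. Take models of $\omega$ and $T$, with smooth
metrics $\psi'$ and $\phi'$, on a common compactification of the family of curves. By
flattening we may assume that this is flat over a smooth compactification of $U$. The
Deligne pairing of the models extends $\langle\omega,T\rangle$. It is nef, because
its degree on a curve is the intersection number of two nef classes on a surface, and
its metric is continuous by \cite{Moriwaki}. So it is a model of $b\lambda$. Over $U$
we have
$$
\langle\psi,\phi\rangle-\langle\psi',\phi'\rangle
=\int_C(\psi-\psi')\,c_1(\phi)+\int_C(\phi-\phi')\,c_1(\psi').
$$
On a fibre, $c_1(\phi)$ is a positive measure of mass $g$. The measure $c_1(\psi')$
has total variation bounded independently of the fibre, since it is dominated by a
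multiple of a Fubini--Study form. By choosing first $\psi'$ and then $\phi'$ we can
thus make the absolute value of the right-hand side at most $\epsilon\tau+O(1)$.
\end{proof}

\begin{proposition}\label{morse}
Let $F$ be a smooth projective variety over $Y$ of dimension $N$, and let $V\neq
\emptyset$ be the preimage of $U$. Let $\phi$ and $\psi$ be tame metrics on
$\QQ$-line bundles $A$ and $B$ on $V$. Then $\int_Vc_1(\phi+\psi)^N$ is finite. If
the Morse integral of $\phi-\psi$ is positive, then for every $\epsilon>0$ there is a
non-zero algebraic section $s$ of some $m(A-B)$, $m>0$, with
$\log\|s\|^2\leq m\epsilon\tau+O(1)$.
\end{proposition}

\begin{proof}
Choose an ample line bundle $H$ on $F$ with a smooth metric $h$ such that $h$ and
$h-\tau$ have positive curvature on $V$. Let $\epsilon>0$ be rational and take models
$\bar A$ and $\bar B$ as in the definition. We may assume that both live on a variety
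$F'$ obtained from $F$ by blowing up smooth centres over $D$. There is an effective
exceptional $\QQ$-divisor $E\leq D$ such that $H-E$ is ample on $F'$. Then
$A_\epsilon=\bar A+\epsilon(H-E)$ is ample. A smooth positive metric $\phi_\epsilon$
on it satisfies
$$
|\phi_\epsilon-\phi-\epsilon h|\leq2\epsilon\tau+O(1)
$$
on $V$. We define $B_\epsilon$ and $\psi_\epsilon$ in the same way.

Let $\Omega\subset V$ be compact and let $\rmax$ be a regularized maximum. Put
$$
\phi'=\rmax\bigl(\phi+\epsilon h+3\epsilon(h-\tau),\ \phi_\epsilon+3\epsilon h-M\bigr).
$$
For a large constant $M$ this equals the first entry near $\Omega$, while it equals
the second entry near $F'-V$. So $\phi'$ is a smooth semipositive metric on
$A_\epsilon+3\epsilon H$ over $F'$. In particular
$\int_\Omega c_1(\phi)^N\leq(A_\epsilon+3\epsilon H)^N$ for all $\Omega$. Thus every
tame metric has finite mass; this applies to $\phi+\psi$ and to $\phi+\psi+h$.

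We can also glue in the opposite order. For large $M$ the metric
$$
\rmax\bigl(\phi+7\epsilon h,\ \phi_\epsilon+3\epsilon h+3\epsilon(h-\tau)+M\bigr)
$$
equals the second entry near $\Omega$ and the first entry outside a compact subset of
$V$. By Stokes' theorem it has the same mass as $\phi+7\epsilon h$. Letting $\Omega$
grow we obtain $(A_\epsilon+3\epsilon H)^N\leq\int_Vc_1(\phi+7\epsilon h)^N$. The
same argument applied to the sum of the two metrics gives
\begin{equation}\label{mass}
(A_\epsilon+B_\epsilon+6\epsilon H)^N\leq\int_Vc_1(\phi+\psi+14\epsilon h)^N .
\end{equation}

Now define $\psi'$ like $\phi'$. Then $\phi'-\psi'$ is a smooth metric on
$A_\epsilon-B_\epsilon$ over $F'$ that agrees with $\phi-\psi$ on $\Omega$. For
semipositive forms $\gamma$ and $\gamma'$ we have
$|(\gamma-\gamma')^N|\leq(\gamma+\gamma')^N$. Hence by \eqref{mass} the contribution
of $F'-\Omega$ to the Morse integral of $\phi'-\psi'$ is in absolute value at most
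$$
\int_Vc_1(\phi+\psi+14\epsilon h)^N-\int_\Omega c_1(\phi+\psi)^N .
$$
This tends to $0$ when $\Omega$ exhausts $V$ and $\epsilon\to0$. At the same time the
contribution of $\Omega$ tends to the Morse integral of $\phi-\psi$, which is
positive. By Demailly's theorem $A_\epsilon-B_\epsilon$ is big for all small
$\epsilon$. A non-zero section $s$ of $m(A_\epsilon-B_\epsilon)$ has bounded norm for
$\phi_\epsilon-\psi_\epsilon$. For the metric $\phi-\psi$ it therefore satisfies
$\log\|s\|^2\leq4m\epsilon\tau+O(1)$. As $\epsilon$ is arbitrarily small, this proves
the proposition.
\end{proof}

\end{document}
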